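\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\inte}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Uniform Algebras on Real-Analytic Varieties\\ without a Peak Point Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a compact subset of a real-analytic variety, and let $A$ be a uniform algebra that is generated by real-analytic functions and has maximal ideal space $K$. We prove that $A=C(K)$ if and only if $A|\partial K$ is dense in $C(\partial K)$. Nothing is assumed about peak points, analytic discs, or the regularity of $\partial K$. In particular, $A=C(K)$ whenever $K$ is a compact variety. This strengthens theorems of Anderson and Izzo, of Izzo, and of Stout. The main step extends a theorem of Diederich and Forn\ae ss from embeddings to arbitrary injective real-analytic maps, and answers a question of Anderson and Izzo.
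\end{abstract}

\section{Introduction}\label{intro}

For a compact metric space $X$, write $C(X)$ for the Banach algebra of continuous complex functions on $X$, normed by $\|f\|_X=\max_X|f|$. A closed unital subalgebra $A$ whose members separate points is called a \emph{uniform algebra} on $X$. In deciding whether such an algebra is all of $C(X)$, two necessary conditions have long been singled out:
\begin{description}
\item[\rm(i)] $X$ is the maximal ideal space of $A$;
\item[\rm(ii)] every $x\in X$ is a peak point for $A$, that is, some $f\in A$ has $f(x)=1$ and $|f|<1$ elsewhere.
\end{description}
Cole \cite{Cole} showed that they are not sufficient. Basener \cite{Bas} gave a counterexample on a compact subset of the unit sphere of $\C^2$, generated by rational functions, and another with smooth generators on a three-sphere.

Real-analyticity changes the picture. Anderson, Izzo and Wermer \cite{AIW1,AIW2} proved that (i) and (ii) suffice for polynomial approximation on suitable subsets of real-analytic three-manifolds, and on compact real-analytic varieties in $\C^n$. Anderson and Izzo \cite{AI} then treated an arbitrary uniform algebra $A$ generated by real-analytic functions on a compact subset $K$ of a real-analytic variety, with $\partial K$ a real-analytic subvariety. They showed that (i) and (ii) imply $A=C(K)$. The strongest previous result in that setting is due to Izzo \cite{Iz19}, who replaced (ii) by the assumption that $K$ contains no analytic disc.

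In each of these theorems analytic structure is excluded by a hypothesis on all of $K$. Stout \cite{St} needed no such hypothesis for the algebra generated by the functions holomorphic near a compact, holomorphically convex, real-analytic variety in $\C^n$. The reason is a theorem of Diederich and Forn\ae ss \cite{DF}: a compact real-analytic variety in $\C^n$ contains no germ of a complex curve. That theorem does not apply to a general algebra, whose generators separate points but need not define an embedding. The image of a variety under an injective real-analytic map may fail, even locally, to lie in a variety of the same dimension (see the end of section~\ref{mainproof}). Anderson and Izzo closed their paper by asking whether the Diederich--Forn\ae ss theorem has a counterpart for more general spaces and algebras. We prove that it does, and use it to remove the peak point hypothesis.

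Throughout, $V$ is a real-analytic subvariety of an open set in $\R^m$. Boundaries and interiors of subsets of $V$ are taken relative to $V$. A function is \emph{real-analytic} on a set if near each point of the set it is the restriction of a real-analytic function on an open subset of $\R^m$; the open subset may depend on the function. If $A$ has maximal ideal space $K$, the \emph{hull} of a closed set $Y\subset K$ is
\[ \widehat Y=\{x\in K: |f(x)|\le\|f\|_Y \text{ for all } f\in A\}, \]
the hull of the empty set being empty. We call $Y$ \emph{$A$-convex} if $\widehat Y=Y$. An \emph{analytic disc} for a point-separating family $\Phi$ is a nonconstant continuous map $\sigma$ of a plane disc such that $f\circ\sigma$ is holomorphic for all $f\in\Phi$. We use the same term for its image. Such a map is locally injective off a discrete set, so requiring injectivity would change none of our statements.

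Our main result is the following.

\begin{theorem}\label{main}
Let $K$ be any compact subset of $V$. Let $A$ be a uniform algebra on $K$ that satisfies {\rm(i)} and is generated by a family $\Phi$ of functions real-analytic on $\inte(K)$. Then every measure annihilating $A$ is supported in $\widehat{\partial K}$. Consequently
\[ A=C(K)\quad\text{if and only if}\quad A|\partial K \text{ is dense in } C(\partial K). \]
In particular, if $V$ is compact and $K=V$, then $A=C(V)$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose in addition that the members of $\Phi$ are real-analytic on $K$.
\begin{description}
\item[\rm(a)] If $\partial K$ is a real-analytic subvariety of $V$, then $A=C(K)$ if and only if $\partial K$ is $A$-convex.
\item[\rm(b)] If $\partial K$ is subanalytic, then $A=C(K)$ if and only if $\partial K$ is $A$-convex and contains no analytic disc.
\end{description}
\end{corollary}

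Part (a) is the setting of \cite{AI} and \cite{Iz19}. Condition (ii) makes $\partial K$ $A$-convex, since a peak point outside a closed set is outside its hull. The disc algebra shows that the convexity condition cannot be omitted. The last assertion of Theorem~\ref{main} contains Stout's theorem, and by Basener's three-sphere it is false for smooth generators.

Peak points also have a local meaning. Recall that the \emph{essential set} $E$ of $A$ is the smallest closed set such that every continuous function vanishing on $E$ belongs to $A$. It is the closure of the union of the supports of the annihilating measures \cite{Br}.

\begin{theorem}\label{pointwise}
Under the hypotheses of Theorem~\ref{main}, the following are equivalent for a point $p\in\inte(K)$:
\begin{description}
\item[\rm(a)] $p$ is a peak point for $A$;
\item[\rm(b)] some neighborhood of $p$ contains no analytic disc;
\item[\rm(c)] $p\notin E$, that is, $A$ contains every continuous function supported near $p$.
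\end{description}
\end{theorem}

Both theorems come from the next one, which answers the question of Anderson and Izzo. It makes no assumption on a maximal ideal space.

\begin{theorem}\label{DFthm}
Let $\Phi$ be a family of real-analytic functions that separates the points of $V$, and let $Z$ be the closure in $V$ of the union of the analytic discs for $\Phi$. If a compact set $L\subset V$ meets $Z$, then $\partial L$ meets $Z$, and
\[ \|h\|_{Z\cap L}=\|h\|_{Z\cap\partial L} \]
for every polynomial $h$ in members of $\Phi$. In particular, the image of a compact real-analytic variety under an injective real-analytic map into $\C^n$ contains no germ of a complex curve.
\end{theorem}

Section~\ref{prelims} assembles the tools and outlines the argument. In section~\ref{deduction} we deduce the other results from Theorem~\ref{DFthm}, which is proved in section~\ref{mainproof}.

\section{Preliminaries}\label{prelims}

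For analytic sets we refer to \cite{Ch} and \cite{Na}. The word \emph{definable} means definable in the o-minimal structure $\R_{\rm an}$, that is, globally subanalytic \cite{DM}. A set that is analytic in a neighborhood of a closed ball has definable intersection with the ball, and the same holds for graphs of analytic functions. Call a collection of sets \emph{tame} if all its members are fibers of a single definable set. We use three standard facts.
\begin{description}
\item[\rm(D1)] A definable set is a finite disjoint union of connected definable real-analytic submanifolds \cite{DM}.
\item[\rm(D2)] Applying a fixed first-order construction, with arbitrary real parameters, to the members of tame collections gives a tame collection. The connected components of the members of a tame collection are bounded in number and form a tame collection \cite{DM}.
\item[\rm(D3)] If the members of a tame collection have dimension at most $d$ and lie in a fixed bounded set, then their $d$-dimensional Hausdorff measures are bounded \cite{LP}.
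\end{description}
The regular locus of a complex-analytic set is given by a first-order condition, and the irreducible components are the relative closures of the connected components of that locus. Thus in a tame collection of complex-analytic sets the irreducible components form a tame collection, as do the unions of the components of a given dimension. Intersecting with small balls, we see also that the number of irreducible components of a germ is bounded, uniformly in the member and the point.

We shall also use an elementary topological fact.
\begin{description}
\item[\rm(T)] If finitely many locally closed sets cover a space, then their interiors have dense union.
\end{description}

\begin{lemma}\label{finite}
Let $\Phi$ and $Z$ be as in Theorem~\ref{DFthm}, and let $L\subset V$ be compact. There is a finite family $\Phi_0\subset\Phi$, containing any prescribed finite subfamily, such that $\Phi_0$ separates the points of $L$ and every analytic disc for $\Phi_0$ in $L$ lies in $Z$.
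\end{lemma}

\begin{proof}
Enlarging $L$, we may assume that it is definable. Every $f\in\Phi$ is then definable on $L$.

On any definable $Y\subset L\times L$, finitely many of the functions $f(x)-f(x')$, $f\in\Phi$, have the same common zeros as all of them. This follows by induction on $\dim Y$: on each manifold given by (D1), either all the functions vanish or one has a zero set of smaller dimension. So a finite subfamily separates the points of $L$.

Next, $L$ is a finite union of real-analytic manifolds $M$ on each of which there are $f_1,\dots,f_k\in\Phi$ such that $df_1\wedge\dots\wedge df_k$ has no zero and $df\wedge df_1\wedge\dots\wedge df_k=0$ for all $f\in\Phi$. Indeed, on each manifold given by (D1), take a nonzero wedge product of maximal length and apply induction on dimension to its zero set. Complexifying $M$, we see that each $f\in\Phi$ is, locally on $M$, a holomorphic function of $f_1,\dots,f_k$.

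Let $\Phi_0$ contain all the functions selected, and let $\sigma$ be an analytic disc for $\Phi_0$ in $L$. By (T), near each point of a dense open set $\sigma$ takes values in a single $M$. There it is an analytic disc for $\Phi$. Hence its image lies in $Z$.
\end{proof}

Closed subsets $Y_j$ of a domain \emph{converge} to a closed set $Y$ if each point of $Y$ is a limit of points $y_j\in Y_j$, and each compact set that misses $Y$ misses $Y_j$ for large $j$. Every sequence has a convergent subsequence. By a theorem of Bishop (\cite{Bi}; see also \cite[\S15]{Ch}), if the $Y_j$ are complex-analytic of pure dimension $k$ and have bounded $2k$-dimensional measure, then $Y$ is empty or analytic of pure dimension $k$. By (D3), this applies to any sequence of pure $k$-dimensional analytic subsets of a bounded domain that is drawn from a tame collection.

\begin{lemma}\label{cover}
Let $Y_j\to Y$ be analytic subsets of pure dimension $k$ of a domain in $\C^l\times\C^k$. Let $U\subset\C^l$ be a ball and $P\subset\C^k$ a bounded domain, with $\ov U\times\ov P$ in the given domain. Suppose that $Y$ meets $U\times P$ but not $\partial U\times\ov P$. Then for large $j$ the projection $Y_j\cap(U\times P)\to P$ is a surjective finite branched covering.
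\end{lemma}

\begin{proof}
For large $j$ the set $Y_j$ meets $U\times P$ and misses $\partial U\times\ov P$, so the projection is proper. Its fibers are compact analytic subsets of $U$, hence finite. The conclusion follows because $Y_j$ has pure dimension $k$.
\end{proof}

From the theory of uniform algebras we need the following. If $A$ satisfies (i) on $X$ and $Y\subset X$ is closed, then $\ov{A|Y}$ has maximal ideal space $\widehat Y$. If $Y$ contains the essential set $E$, then $A|Y$ is closed and has maximal ideal space $Y$. Moreover $E$ has no isolated points \cite[Lemmas~2.7 and~2.8]{Iz19}. We also quote two results of Izzo.

\begin{lemma}[{\cite[Lemma~2.4]{Iz19}}]\label{izzodisc}
Let $Y$ be a closed coordinate ball in a $C^2$ manifold of dimension $d\ge1$. Let $A$ be a uniform algebra on $Y$ generated by a family $\Phi$ of functions that are $C^2$ near $Y$. If $df_1\wedge\dots\wedge df_d=0$ on $Y$ for all $f_1,\dots,f_d\in\Phi$, then the maximal ideal space of $A$ contains an analytic disc.
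\end{lemma}

\begin{theorem}[{\cite[Theorem~1.3]{Iz11}}]\label{izzoapprox}
Let $A$ be a uniform algebra on $X$ satisfying {\rm(i)}, and let $M$ be an open subset of $X$ that is a $d$-dimensional manifold. Suppose that the members of $A$ that are $C^1$ on $M$ separate the points of $X$, and that for each $p\in M$ some $d$ of them satisfy $df_1\wedge\dots\wedge df_d(p)\ne0$. Then $A$ contains every continuous function that vanishes on $X\setminus M$.
\end{theorem}

The next lemma is a local, subanalytic form of \cite[Theorem~1.5]{Iz19}. Its ingredients are the same, but a minimal choice replaces the double induction of \cite{AI} and \cite{Iz19}.

\begin{lemma}\label{essential}
Let $X\subset\R^m$ be compact, and let $A$ be a uniform algebra on $X$ that satisfies {\rm(i)} and is generated by $\Phi$. Let $U$ be an open subset of $X$ such that each point of $U$ has a definable neighborhood in $X$, and such that the members of $\Phi$ are real-analytic on $U$. Then $E\cap U$ is the closure in $U$ of the union of the analytic discs in $U$.
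\end{lemma}

\begin{proof}
Near a point outside $E$, the algebra contains functions of arbitrarily small support. By the identity theorem no analytic disc passes through such a point. For the reverse inclusion we may remove the closure of the discs from $U$. We therefore assume that $U$ contains no disc, and suppose that $E\cap U\ne\emptyset$.

Consider pairs $(O,M)$ in which $O\subset U$ is open, $M\subset U$ is a connected real-analytic submanifold of $\R^m$, and $\emptyset\ne E\cap O\subset M$. If a definable subset of $U$ of dimension $e$ contains a nonempty relatively open part of $E$, then (D1) and (T) give such a pair with $\dim M\le e$. In particular pairs exist. Choose one with $d=\dim M$ minimal. Since $E$ has no isolated points, $d\ge1$.

A sufficiently small coordinate ball $Y\subset M$ has $\widehat Y\subset U$, because each point of $X$ has a neighborhood base of sets $\{|g_1|\le1,\dots,|g_k|\le1\}$ with $g_i\in A$. Lemma~\ref{izzodisc}, applied to $\ov{A|Y}$, gives $f_1,\dots,f_d\in\Phi$ such that $df_1\wedge\dots\wedge df_d\not\equiv0$ on $M$. The zero set of this form is locally definable and has dimension less than $d$. By minimality, the form is nonzero at some $p\in E\cap O$.

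Shrink $O$ about $p$ so that $M\cap O$ is closed in $O$ and the form has no zero on it. The closed set $X'=(X\setminus O)\cup(M\cap O)$ contains $E$, so Theorem~\ref{izzoapprox} applies to $A|X'$. Thus every continuous function vanishing off $O$ agrees on $E$ with a member of $A$, and hence belongs to $A$. This contradicts $p\in E$.
\end{proof}

Here is the idea of the proof of Theorem~\ref{DFthm}. For a variety embedded in $\C^n$, Diederich and Forn\ae ss use Segre varieties to extend each complex germ to a closed subvariety of a ball of fixed size. For an injective map $F$, Segre varieties are available only in the complexification of the source, and their images under $F$ can be arbitrarily small. We prove instead that a small piece of a complex curve can always be replaced by a piece three times as large. All the pieces belong to one tame collection, so Bishop's theorem applies after rescaling. Since $F^{-1}$ is continuous, the source coordinates become constant in the rescaled limit. The limit, being a closed analytic set, then contains the whole of a complex line within the domain considered, and this produces the larger piece. Near a point where the maximum principle fails there is no room for such growth.

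\section{Proof of Theorems~\ref{main} and~\ref{pointwise}}\label{deduction}

In this section we assume Theorem~\ref{DFthm}. Let $Z$ be the closure in the variety $\inte(K)$ of the union of its analytic discs. By Lemma~\ref{essential}, $Z=E\cap\inte(K)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $p\in E\setminus\widehat{\partial K}$. Then $p\in Z$, and there is a polynomial $h$ in members of $\Phi$ with $|h(p)|>1$ and $|h|<1$ on $\partial K$. The set $L=\{x\in K:|h(x)|\ge1\}$ is a compact subset of $\inte(K)$ containing $p$, and $|h|=1$ on $\partial L$. This contradicts Theorem~\ref{DFthm}. Hence $E\subset\widehat{\partial K}$.

If $A|\partial K$ is dense in $C(\partial K)$, then $\widehat{\partial K}=\partial K$. Every annihilating measure is then carried by $\partial K$, and so is zero. Thus $A=C(K)$. The converse is clear. If $K=V$, then $\partial K$ is empty, and so is $E$.
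\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The conditions are necessary. If $\partial K$ is $A$-convex, then $\ov{A|\partial K}$ satisfies (i) on $\partial K$. This algebra equals $C(\partial K)$: in case (a) by the last assertion of Theorem~\ref{main}, and in case (b) by Lemma~\ref{essential} with $U=X=\partial K$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pointwise}]
Lemma~\ref{essential} gives the equivalence of (b) and (c), and (c) clearly implies (a). Suppose that $f\in A$ peaks at $p$ and that $p\in Z$. Take a compact neighborhood $L\subset\inte(K)$ of $p$. A close enough approximation $h$ to $f$ by a polynomial in members of $\Phi$ satisfies $|h|<|h(p)|$ on $\partial L$, contrary to Theorem~\ref{DFthm}. So (a) implies (b).
\end{proof}

\section{Proof of Theorem~\ref{DFthm}}\label{mainproof}

We first reduce the theorem to a local statement.

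\begin{proposition}\label{local}
Suppose that $0\in V$, and that $F=(f_1,\dots,f_n):V\to\C^n$ is real-analytic and injective, with $F(0)=0$. Let $Z$ be the closure of the union of the analytic discs for $F$. Assume that
\begin{description}
\item[\rm(A)] $F(V)$ contains no complex manifold of dimension two;
\item[\rm(B)] $\Re f_1<0$ on $Z\setminus\{0\}$.
\end{description}
Then $f_1$ is constant on every analytic disc in some neighborhood of $0$.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{DFthm}]
If the theorem fails for $L$, there is a polynomial $h$ in members of $\Phi$ such that $\Re h<0$ on $Z\cap\partial L$ and $\Re h>0$ somewhere on $Z\cap L$. (Take $h=1$ if $Z\cap\partial L=\emptyset$.) Let $F:V\to\C^n$ have as components a family given by Lemma~\ref{finite} that includes the functions occurring in $h$. Then $F|L$ is a homeomorphism onto its image. From now on, discs are discs for $F$.

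The open set $V_0=\{x\in\inte(L):\Re h(x)>0\}$ contains a disc. Choose a complex affine subspace $\Lambda\subset\C^n$ of least dimension such that the variety $V_1=V_0\cap F^{-1}(\Lambda)$ contains a disc. Then $F(V_1)$ contains no two-dimensional complex manifold, for a transverse hyperplane in $\Lambda$ would cut such a manifold in a curve.

Let $Z_1$ be the closure in $L$ of the union of the discs in $V_1$. It is a compact subset of $Z\cap L$. Choose countably many discs $\sigma_k$ in $V_1$ whose union is dense in $Z_1$. For $a\in\C^n$ put $h_a=h+\sum a_if_i$. The function $a\mapsto\max_{Z_1}\Re h_a$ is convex, hence differentiable almost everywhere. Where it is differentiable, its gradient determines the value of $F$ at any maximum point, so the maximum point is unique. Also, for each $k$, the set of $a$ for which $h_a\circ\sigma_k$ is constant lies in a proper affine subspace.

We can therefore choose an arbitrarily small $a$ such that $\Re h_a$ has a unique maximum point $p$ on $Z_1$ and $h_a$ is nonconstant on every $\sigma_k$. If $a$ is small enough, then $\Re h(p)>0$. Hence $p\notin\partial L$, and so $p\in V_1$. The map $(h_a-h_a(p),\,F-F(p))$ on $V_1$ satisfies the hypotheses of Proposition~\ref{local} at $p$. But every neighborhood of $p$ contains a subdisc of some $\sigma_k$, a contradiction.

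The last assertion of the theorem is the case $L=V$.
\end{proof}

We turn to Proposition~\ref{local}, and keep its hypotheses until its proof is complete. Extend $F$ holomorphically to a neighborhood of $0$ in $\C^m$, and put
\[ F^*(y)=\ov{F(\bar y)},\qquad G=(F,F^*). \]
For a subset $Y$ of a complex Euclidean space, $Y^*$ denotes its complex conjugate.

\begin{lemma}\label{strata}
There are a ball $B=\{y\in\C^m:|y|<2r\}$, with $G$ holomorphic near $\ov B$, and finitely many complex-analytic subsets $W$ of a neighborhood of $\ov B$, such that $W^*=W$, $W\cap\R^m\subset V$, and the locally closed sets
\[ M_W=\{x\in W\cap B\cap\R^m: W \text{ is smooth at } x \text{ and } G|W \text{ is an immersion at } x\} \]
cover $V\cap B$. The radius $r$ can be taken arbitrarily small.
\end{lemma}

\begin{proof}
We prove the corresponding statement for every real-analytic germ $V'\subset V$ at $0$, by induction on its dimension $d$. The case $d=0$ is trivial, and we may assume that $V'$ is irreducible. Its complexification $W$ is then irreducible of complex dimension $d$, and $W\cap\R^m=V'$. Let $W'$ be the analytic subgerm where $W$ is singular or $G|W$ has rank less than $d$.

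The singular locus of $W$ does not contain $V'$. Near a real point at which $W$ is smooth, $W\cap\R^m$ is a real $d$-manifold. Since $F$ is injective, it has real rank $d$ at some points of this manifold, and at those points $G|W$ has complex rank $d$. Thus $W'\ne W$, and $W'\cap\R^m$ has dimension less than $d$. The induction hypothesis applies to it. Finally, take representatives of the finitely many germs obtained.
\end{proof}

Fix such data, with $V\cap\ov B$ compact, and let $B_0=\{y\in\C^m:|y|<r\}$. Choose $\varepsilon>0$ with $|F|>\varepsilon$ on the set of $x\in V$ with $|x|=r$. The set
\[ S=F(V\cap\ov{B}_0)\cap\{|z|<\varepsilon\} \]
is closed in the ball $\{|z|<\varepsilon\}$, and $F$ has a continuous inverse $\psi:S\to V\cap B_0$.

The next lemma rests on the fact that $S$ is arc-symmetric in the sense of Kurdyka \cite{Ku}. For the use of arc-symmetry to propagate complex structure, compare \cite{AS}.

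\begin{lemma}\label{continuation}
Let $R$ be a connected Riemann surface and $c:R\to\{|z|<\varepsilon\}$ a holomorphic map. If $c$ sends a nonempty open set into $S$, then $c(R)\subset S$.
\end{lemma}

\begin{proof}
Since $S$ is relatively closed, continuation along segments in coordinate discs reduces the lemma to the following claim. If $c$ is a real-analytic arc with $c(s)\in S$ for small $s\le0$, then $c(s)\in S$ for small $s>0$.

Put $x=\psi(c(0))$ and $C=\{(y,s)\in V\times\R:F(y)=c(s)\}$. By continuity of $\psi$, the point $(x,0)$ lies in the closure of $C\cap\{s<0\}$. The curve selection lemma gives, after reparametrization, a real-analytic arc $\tau\mapsto(y(\tau),-\tau^k)$ with $y(0)=x$ that lies in $C$ for small $\tau>0$. By analyticity it lies in $C$ for all small $\tau$. Choose such an arc with $k$ minimal. If $k$ were even, injectivity of $F$ would give $y(-\tau)=y(\tau)$. Then $y$ would be an analytic function of $\tau^2$, and $k$ could be halved. So $k$ is odd, and the negative values of $\tau$ prove the claim.
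\end{proof}

We now set up Segre varieties. Let $x\in M_W\cap\psi(S)$. There are a small ball $O\subset\{|z|<\varepsilon\}$ about $F(x)$ and a neighborhood $W_x=W_x^*$ of $x$ in $W\cap B_0$ such that $G$ maps $W_x$ biholomorphically onto a closed submanifold of $O\times O^*$. Write $G^{-1}$ for the inverse of this map. For $z,w\in O$ define
\[ z\sim w\iff(z,\bar w)\in G(W_x),\qquad Q_w=\{z\in O:z\sim w\}. \]
Each $Q_w$ is an analytic subset of $O$. If $G(y)=(z,\bar w)$, then $G(\bar y)=(w,\bar z)$. Hence the relation $\sim$ is symmetric. Since $G$ is injective on $W_x$, it follows also that $z\sim z$ exactly when $z\in F(W_x\cap\R^m)$, and in that case $z\in S$.

Call a holomorphic map $c$ of a disc into $S$ \emph{regular at} $s_0$ if $\psi\circ c$ sends a neighborhood of $s_0$ into a single $M_W$. By (T), this holds on a dense open set. Fix such a $W$, and take $x=\psi(c(s_0))$ above. Then $c(s)\sim c(s)$ for $s$ near $s_0$. A holomorphic function of $(s,\bar s')$ that vanishes when $s=s'$ vanishes identically, so $c(s)\sim c(s')$ for all $s,s'$ near $s_0$. We may therefore define
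\begin{equation}\label{yc}
y_c(s,s')=G^{-1}\bigl(c(s),\ov{c(s')}\bigr).
\end{equation}
This map is holomorphic in $(s,\bar s')$, and $y_c(s,s)=\psi(c(s))$.

For $N\ge1$ and $t=(y_1,\dots,y_N)\in B^N$, put
\[ z(t)=F(y_1),\qquad \zeta(t)=f_1(y_1). \]
For each $W$ and each $\lambda\in(\C^n)^N$, let
\[ X(W,\lambda)=\bigl\{t\in(W\cap B)^N: |z(t)|<\varepsilon,\ G(y_i)=(z(t),\lambda_i)\text{ for } 1\le i\le N\bigr\}. \]
This is an analytic subset of $\{t\in B^N:|z(t)|<\varepsilon\}$. For fixed $N$ these sets form a tame collection, so their germs have at most some number $b(N)$ of irreducible components. Put $N_0=1$ and $N_{k+1}=N_k+b(N_k)$, and \emph{fix $N=N_n$ from now on}.

A \emph{patch} is a one-dimensional irreducible component $T$ of some $X(W,\lambda)$ such that $z(T)\subset S$ and $\zeta$ is nonconstant on $T$. The patches form a tame collection. Passing to the normalization of $T$, we see that $\psi(z(T))\subset Z$. Hence (B) and the compactness of $Z\cap\ov B_0$ give the following:
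\begin{equation}\label{shrink}
\begin{gathered}
\text{$\Re\zeta\le0$ on every patch, and}\\
\text{$z(t)\to0$ and $\psi(z(t))\to0$ as $\Re\zeta(t)\to0$, uniformly over all patches.}
\end{gathered}
\end{equation}

Write $\iota(y)=(y,\dots,y)\in(\C^m)^N$. The double intersection of Segre varieties in the next proof is the device of Diederich and Forn\ae ss \cite{DF}. Finite intersections of Segre varieties are used to detect discs in \cite{Za} and \cite{ARS}.

\begin{lemma}\label{segre}
Let $c$ be a holomorphic map of a disc into $S$ that is regular at $s_0$ and has nonconstant first coordinate. Then there are a disc $\Delta$ about $s_0$, patches $T_\nu$, and holomorphic maps $\tau_\nu:\Delta\to T_\nu\cap B_0^N$ such that $z\circ\tau_\nu=c$ and
\[ \tau_\nu(s)\to\iota\bigl(y_c(s,s_0)\bigr)\quad\text{uniformly on }\Delta. \]
\end{lemma}

\begin{proof}
Let $z_0=c(s_0)$, and choose a disc $\Delta_1$ about $s_0$ on which \eqref{yc} is defined. Let $O_\nu\subset O$ be balls about $z_0$ with radii tending to zero. Put
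\[ Y_\nu=\{w\in O_\nu:c(s)\sim w\text{ for all }s\in\Delta_1\},\qquad P_\nu=\bigcap_{w\in Y_\nu}Q_w. \]
The analytic set $P_\nu$ contains $c(\Delta_1)$, and $c(s)\in Y_\nu$ for $s$ near $s_0$. Let $z\in P_\nu\cap O_\nu$. By symmetry $c(s)\in Q_z$ for $s$ near $s_0$, and hence for all $s\in\Delta_1$. So $z\in Y_\nu$, which gives $z\sim z$ and $z\in S$. By (A), the germ of $P_\nu$ at $z_0$ has dimension one.

We claim that there are $w_1,\dots,w_N\in Y_\nu$ such that $\bigcap_iQ_{w_i}$ has dimension one at $z_0$. Start with $w_1=z_0$, and suppose that $w_1,\dots,w_{N_k}$ have been chosen. The map
\begin{equation}\label{lift}
z\mapsto\bigl(G^{-1}(z,\bar w_i)\bigr)_i
\end{equation}
identifies $\bigcap_iQ_{w_i}$ with an open subset of $X(W,\lambda)$, where $\lambda=(\bar w_i)_i$. So the germ of this intersection at $z_0$ has at most $b(N_k)$ irreducible components. A component of dimension at least two is not contained in $P_\nu$. By the identity theorem on a fixed irreducible representative, there is $w\in Y_\nu$ such that $Q_w$ does not contain its germ. Adjoin one such $w$ for each such component, and repeat points to reach a total of $N_{k+1}$. This lowers the dimension of the intersection if it was at least two. After $n$ steps the claim follows.

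Let $\tau_\nu$ be the composition of $c$ with \eqref{lift}. Then $\tau_\nu(\Delta_1)$ lies in a single irreducible component $T_\nu$ of $X(W,\lambda)$, and this component has dimension one. The map $\tau_\nu$ is nonconstant, so $z$ sends an open subset of the regular locus of $T_\nu$ into $S$. Lemma~\ref{continuation}, applied to the normalization, gives $z(T_\nu)\subset S$. Thus $T_\nu$ is a patch. Since the $w_i$ tend to $z_0$ as $\nu\to\infty$, the asserted convergence holds on any disc $\Delta\Subset\Delta_1$ about $s_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Suppose that every neighborhood of $0$ contains a disc on which $f_1$ is nonconstant. Call a path $\gamma:[0,1]\to B_0^N$ \emph{admissible} if it lies in a patch, and define its \emph{width} to be
\[ \max_{0\le s\le1}|\zeta(\gamma(s))-\zeta(\gamma(0))|. \]
Let $\omega_j$ be the supremum of the widths of the admissible paths along which $\Re\zeta>-1/j$. By our supposition and Lemma~\ref{segre}, $\omega_j>0$. By \eqref{shrink}, $\omega_j\to0$. Choose such a path $\gamma_j$, lying in a patch $T_j$, of width $\delta_j>\omega_j/2$. Put
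\[ \zeta_j=\zeta(\gamma_j(0)),\qquad u_j(t)=\frac{\zeta(t)-\zeta_j}{\delta_j}. \]
Then $\zeta_j\to0$ and $\delta_j\to0$. We shall find, for some $j$, an admissible path of width $3\delta_j$ along which $\Re\zeta\ge\Re\zeta_j$. This will contradict the definition of $\omega_j$. We pass to subsequences freely, keeping the original indices.

Let $D_4=\{u\in\C:|u|<4\}$, and for any patch $T$ let
\[ \Gamma_j(T)=\{(t,u)\in T\times D_4:u=u_j(t)\}. \]
By \eqref{shrink}, once $j$ is large we have $|z(t)|<\varepsilon/2$ on $\Gamma_j(T)$ for every $T$. So $\Gamma_j(T)$ is closed in $B^N\times D_4$, and it is empty or analytic of pure dimension one. These sets form a tame collection. Bishop's theorem therefore applies to any sequence of them.

\medskip
\noindent\emph{Step 1: a piece of $T_j$ covers a fixed disc.}
We may assume that $\Gamma_j(T_j)\to\Gamma$, and that the paths $(\gamma_j,u_j\circ\gamma_j)$ converge as compact sets to a continuum in $\Gamma$. This continuum contains a point with $u=0$ and a point with $|u|=1$. It meets only finitely many irreducible components of $\Gamma$, so $u$ is nonconstant on one of them.

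Choose a point $(a,u_0)$ of that component that lies on no other. It is isolated in $\Gamma\cap\{u=u_0\}$. Hence there are a ball $U\Subset B^N$ about $a$ and a disc $\Delta\Subset D_4$ about $u_0$ such that $\Gamma$ misses $\partial U\times\ov\Delta$. By Lemma~\ref{cover}, for large $j$ the function $u_j$ is a finite branched covering of
\[ T_j'=\{t\in T_j\cap U:u_j(t)\in\Delta\} \]
onto $\Delta$.

\medskip
\noindent\emph{Step 2: complexifying $\psi$ along this piece.}
For each $W$ consider the complex-analytic set
\[ \Xi_{j,W}=\bigl\{(t,\bar t',y)\in T_j'\times(T_j')^*\times(W\cap B):G(y)=\bigl(z(t),\ov{z(t')}\bigr)\bigr\}. \]
The map $(t,\bar t',y)\mapsto(u_j(t),\ov{u_j(t')},y)$ sends it properly, with finite fibers, into $\Delta\times\Delta^*\times B$. Let $\Sigma_j$ be the union, over all $W$, of the images of the two-dimensional irreducible components of $\Xi_{j,W}$. By the proper mapping theorem, $\Sigma_j$ is analytic of pure dimension two. By (D2) the $\Sigma_j$ form a tame collection. So we may assume that they converge to an analytic set $\Sigma$, empty or of pure dimension two.

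Call $t\in T_j'$ \emph{good} if $T_j'$ is smooth at $t$, the function $u_j$ is a local coordinate there, and the resulting map $c=z\circ u_j^{-1}$ is regular at $v=u_j(t)$. Good points are dense in $T_j'$. Let $t$ be good, and let $W$ be as in the definition of regularity. Near $(t,\bar t,\psi(z(t)))$ the set $\Xi_{j,W}$ is the graph of $y_c$, and so is a two-dimensional manifold. Therefore
\begin{equation}\label{sheet}
\bigl(u,\bar u',y_c(u,u')\bigr)\in\Sigma_j\quad\text{for } u,u' \text{ near } v.
\end{equation}
In particular $(v,\bar v,\psi(z(t)))\in\Sigma_j$. By \eqref{shrink}, $\psi\circ z\to0$ uniformly on $T_j'$. Hence $(v,\bar v,0)\in\Sigma$ for every $v\in\Delta$. It follows that
\[ \Pi=\Delta\times\Delta^*\times\{0\} \]
is contained in $\Sigma$, and so is an irreducible component of $\Sigma$.

The other components meet $\Pi$ in a proper analytic subset, which cannot contain all the points $(v,\bar v,0)$. So there are a disc $\Delta_1\Subset\Delta$ and a ball $U_1\Subset B$ about $0$ such that
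\[ \Sigma\cap\bigl(\ov{\Delta_1}\times\ov{\Delta_1^*}\times\ov{U_1}\bigr)\subset\Pi. \]
By Lemma~\ref{cover}, for large $j$ the set $\Sigma_j'=\Sigma_j\cap(\Delta_1\times\Delta_1^*\times U_1)$ is proper and finite over $\Delta_1\times\Delta_1^*$. Moreover $\sup_{\Sigma_j'}|y|\to0$.

Choose a good point $t_j$ with $v_j=u_j(t_j)\in\Delta_1$. Let $c_j$ be the corresponding map, and put $\beta_j(u)=y_{c_j}(u,v_j)$. The analytic set
\[ \{(y,u)\in U_1\times\Delta_1:(u,\bar v_j,y)\in\Sigma_j'\} \]
is proper and finite over $\Delta_1$. By \eqref{sheet}, for large $j$ it contains the graph of $\beta_j$ near $v_j$. Let $C_j$ be an irreducible component that contains this germ of graph. Then $C_j$ is a curve, it projects properly onto $\Delta_1$, and
\begin{equation}\label{flat}
\sup_{C_j}|y|\to0.
\end{equation}

\medskip
\noindent\emph{Step 3: a wider path.}
Fix a large $j$. The first coordinate of $c_j(u)$ is $\zeta_j+\delta_ju$, so Lemma~\ref{segre} applies to $c_j$ at $v_j$. It gives patches $T_{j,\nu}$ and maps $\tau_\nu$ such that, for $u$ in a fixed disc about $v_j$,
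\[ (\tau_\nu(u),u)\in\Gamma_j(T_{j,\nu}),\qquad \tau_\nu(u)\to\iota(\beta_j(u)). \]
Along a subsequence of the $\nu$, the sets $\Gamma_j(T_{j,\nu})$ converge to an analytic subset of $B^N\times D_4$. This subset contains $(\iota(y),u)$ for all $(y,u)$ in an open part of $C_j$. Since $C_j$ is irreducible, it does so for all $(y,u)\in C_j$.

Fix a disc $\Delta_2\Subset\Delta_1$, independent of $j$. The part of $C_j$ over $\ov{\Delta_2}$ is compact. We can therefore choose $\nu$ so that the patch $\widetilde T_j=T_{j,\nu}$ satisfies
\[ \operatorname{dist}\bigl((\iota(y),u),\Gamma_j(\widetilde T_j)\bigr)<1/j\quad\text{whenever } (y,u)\in C_j \text{ and } u\in\ov{\Delta_2}. \]
Now let $j\to\infty$, and assume that $\Gamma_j(\widetilde T_j)\to\widetilde\Gamma$. By \eqref{flat}, $\widetilde\Gamma$ contains $\{0\}\times\Delta_2$. Being an analytic subset of $B^N\times D_4$, it contains all of $\{0\}\times D_4$.

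The other components of $\widetilde\Gamma$ meet $\{0\}\times D_4$ in a discrete set. Choose $\theta\in(0,1)$ so that the segment $[i\theta,3+i\theta]$ avoids the corresponding values of $u$. There are then an open rectangle $P\Subset D_4$ containing this segment and a ball $U_2\Subset B_0^N$ about $0$ such that
\[ \widetilde\Gamma\cap(\ov{U_2}\times\ov P)=\{0\}\times\ov P. \]
By Lemma~\ref{cover}, for large $j$ the set $\Gamma_j(\widetilde T_j)\cap(U_2\times P)$ is a finite branched covering of $P$. Fix such a $j$, and choose a nearby segment $[i\theta',3+i\theta']\subset P$ that avoids the branch values. It lifts to a path in $\widetilde T_j\cap B_0^N$. This path is admissible, its width is $3\delta_j>\omega_j$, and along it
\[ \Re\zeta=\Re\zeta_j+\delta_j\Re u\ge\Re\zeta_j>-1/j. \]
This contradiction proves the proposition, and with it Theorem~\ref{DFthm}.
\end{proof}

We close with three remarks. First, Theorem~\ref{DFthm} is not obtained by applying \cite{DF} to the image. Consider the following variant of Osgood's example, an injective real-analytic map of $\R^2$:
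\[ F(x_1,x_2)=(x_1^2+x_2^2)\,(1,x_1,x_2,e^{x_1}). \]
Any complex-analytic germ at $0\in\C^4$ containing the image also contains the images of small complex points. Letting $x_2\to ix_1$, we see that its tangent cone contains $(1,x_1,ix_1,e^{x_1})$ for all small $x_1$. That cone is algebraic, and so has dimension at least three. Thus no two-dimensional real-analytic germ contains the image near $0$.

Second, the remaining hypotheses are needed. Separation of points cannot be weakened to finiteness of fibers in Theorem~\ref{DFthm}, as the projection of the sphere $S^2\subset\C\times\R$ to $\C$ shows. For an arbitrary compact set $K$, density of $A|\partial K$ cannot be weakened to the conditions of Corollary~\ref{cor}(b). Indeed, Basener's subset of the unit sphere, regarded as a subset of $V=\C^2$, is its own boundary and contains no analytic disc.

Finally, we do not know whether every point of $Z$ lies on an analytic disc. This is so when the generators embed $V$ in $\C^n$ (see \cite{ARS}). An affirmative answer would allow condition (b) of Theorem~\ref{pointwise} to be replaced by the condition that no analytic disc passes through $p$.

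\begin{thebibliography}{99}

\bibitem{ARS} J. Adamus, S. Randriambololona and R. Shafikov, Tameness of complex dimension in a real analytic set, arXiv:1006.4190.

\bibitem{AS} J. Adamus and R. Shafikov, Arc-analytic subanalytic functions on complex manifolds, arXiv:2603.25967.

\bibitem{AI} J. T. Anderson and A. J. Izzo, A peak point theorem for uniform algebras on real-analytic varieties, \emph{Math. Ann.} {\bf 364} (2016), 657--665.

\bibitem{AIW1} J. T. Anderson, A. J. Izzo and J. Wermer, Polynomial approximation on three-dimensional real-analytic submanifolds of $\C^n$, \emph{Proc. Amer. Math. Soc.} {\bf 129} (2001), 2395--2402.

\bibitem{AIW2} J. T. Anderson, A. J. Izzo and J. Wermer, Polynomial approximation on real-analytic varieties in $\C^n$, \emph{Proc. Amer. Math. Soc.} {\bf 132} (2004), 1495--1500.

\bibitem{Bas} R. Basener, On rationally convex hulls, \emph{Trans. Amer. Math. Soc.} {\bf 182} (1973), 353--381.

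\bibitem{Bi} E. Bishop, Conditions for the analyticity of certain sets, \emph{Michigan Math. J.} {\bf 11} (1964), 289--304.

\bibitem{Br} A. Browder, \emph{Introduction to Function Algebras}, Benjamin, New York, 1969.

\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\bibitem{Cole} B. J. Cole, \emph{One-Point Parts and the Peak Point Conjecture}, Ph.D. dissertation, Yale University, 1968.

\bibitem{DF} K. Diederich and J. E. Forn\ae ss, Pseudoconvex domains with real-analytic boundary, \emph{Ann. of Math.} (2) {\bf 107} (1978), 371--384.

\bibitem{DM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} {\bf 84} (1996), 497--540.

\bibitem{Iz11} A. J. Izzo, Uniform approximation on manifolds, \emph{Ann. of Math.} (2) {\bf 174} (2011), 55--73.

\bibitem{Iz19} A. J. Izzo, Analytic discs and uniform algebras generated by real-analytic functions, \emph{Proc. Amer. Math. Soc.} {\bf 147} (2019), 1519--1529. Numbering as in arXiv:1707.01438.

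\bibitem{Ku} K. Kurdyka, Ensembles semi-alg\'ebriques sym\'etriques par arcs, \emph{Math. Ann.} {\bf 282} (1988), 445--462.

\bibitem{LP} Ta L\^e Loi and Phan Phien, Bounds of Hausdorff measures of tame sets, arXiv:1204.5744.

\bibitem{Na} R. Narasimhan, \emph{Introduction to the Theory of Analytic Spaces}, Lecture Notes in Math. 25, Springer, Berlin, 1966.

\bibitem{St} E. L. Stout, Holomorphic approximation on compact, holomorphically convex, real-analytic varieties, \emph{Proc. Amer. Math. Soc.} {\bf 134} (2006), 2303--2308.

\bibitem{Za} D. Zaitsev, Algebraicity of local holomorphisms between real-algebraic submanifolds of complex spaces, \emph{Acta Math.} {\bf 183} (1999), 273--305.

\end{thebibliography}

\end{document}
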